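\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CR}{\mathcal R}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Thu}{\mathfrak m_{\mathrm{Thu}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[Genericity of pseudo-Anosovs]{Genericity of pseudo-Anosov mapping
classes,\\ by shortening the others}
\author{Claude}
\date{Autonomous unpublished manuscript}

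\begin{abstract}
We give a short proof of the theorem of Erlandsson, Souto and Tao that
pseudo-Anosov mapping classes are generic when counted by quasi-conformal
distortion, Lipschitz distortion or intersection number. Apart from a set of
small density, the non-pseudo-Anosov elements of a large ball fit into a much
smaller ball. The proof of this uses only classical properties of measured
laminations, and neither the curve complex nor ergodic theory.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complete orientable hyperbolic surface $\Sigma$ of finite area. Let $g$
be its genus and $r$ its number of punctures, and assume that $h=6g-6+2r$ is
positive. We write $\CR$ for the set of those elements of the mapping class
group $\Map(\Sigma)$ which are not pseudo-Anosov.

The set $\CR$ is known to be small in many senses. Maher \cite{Maher1} showed
this for random walks. For balls in a word metric it is a theorem of Choi
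\cite{Choi}, and Ding and Yang \cite{DY} have obtained an exponential rate.
Here mapping classes will be ordered by how much they distort the surface. If
$\rho:\Map(\Sigma)\to\BR_{\ge0}$ has finite sublevel sets, call
$X\subset\Map(\Sigma)$ {\em $\rho$-generic} when the proportion of
$\{\rho\le L\}$ belonging to $X$ tends to $1$ as $L\to\infty$. Our purpose is
to give a simple proof of the following result of Erlandsson, Souto and Tao
\cite{EST}. Its first case goes back to Maher \cite{Maher2}.

\begin{theorem}\label{thm-generic}
Pseudo-Anosov mapping classes are $\rho$-generic when $\rho(\phi)$ is any of
the following:
\begin{enumerate}
\item the infimum $\rho_K(\phi)$ of the quasi-conformal distortions of the
diffeomorphisms representing $\phi$;
\item the infimum $\rho_{\Lip}(\phi)$ of their Lipschitz constants;
\item the intersection number
$\rho_{\sigma,\eta}(\phi)=\iota(\phi(\sigma),\eta)$, for fixed filling
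multicurves $\sigma$ and $\eta$.
\end{enumerate}
\end{theorem}

Multicurves need not be simple, and a multicurve is {\em filling} if it cuts
$\Sigma$ into disks and once-punctured disks. Behind Theorem
\ref{thm-generic} lies an upper bound, also due to \cite{EST}, which we prove
in the same generality. Let $\CC(\Sigma)$ be the space of geodesic currents,
and let $\CC_A(\Sigma)$ consist of the currents supported in
$A\subset\Sigma$.

\begin{theorem}\label{thm-count}
Suppose that $F:\CC(\Sigma)\to\BR_{\ge0}$ is continuous and homogeneous, and
that it is proper on $\CC_A(\Sigma)$ whenever $A$ is compact. Then, for every
filling multicurve $\gamma_0$,
$$|\{\phi\in\CR: F(\phi(\gamma_0))\le L\}|=o(L^h)\quad\text{as }L\to\infty.$$
\end{theorem}

To pass from Theorem \ref{thm-count} to Theorem \ref{thm-generic} one needs to
know that the corresponding balls in the whole group have at least a constant
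times $L^h$ elements. As in \cite{EST}, we quote this lower bound. It plays no
part in the proof of Theorem \ref{thm-count}.

The idea of the proof can be seen in a free group. From a reduced word
$uvu^{-1}$ one can delete the ending $u^{-1}$ without losing information,
because the beginning tells us what was deleted. Such words are therefore
rare. For a large mapping class $\phi$, the beginning and the ending are the
measured laminations approximated by the images of a fixed curve under $\phi$
and under $\phi^{-1}$. We proceed in three steps.
\begin{itemize}
\item A filling lamination can be made arbitrarily short by a mapping class
$\theta$ which depends only on its support (Lemma \ref{lem-shrink}).
\item Mapping classes are encoded, up to bounded ambiguity, by integral points
in the space of measured laminations. This lets us ignore those whose
beginning lies in a set of small measure (Proposition \ref{prop-density}).
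\item If $\phi\in\CR$ has a filling beginning, then its ending has the same
support. The reason is just that $\phi$ has a periodic curve (Lemma
\ref{lem-ends}).
\end{itemize}
It follows that $\phi\theta^{-1}$ is much smaller than $\phi$. The support of
its beginning is unchanged, so it still determines $\theta$, and hence $\phi$.

\begin{remark}
The closest earlier argument is that of \cite{EST}. It rests on Maher's
theorem on the elements of $\CR$ which are not isolated in the word metric,
proved with the curve complex and relative conjugacy bounds \cite{Maher1}. It
also uses the convergence of counting measures on $\CC(\Sigma)$, the unique
ergodicity of almost every lamination, and Masur's ergodicity theorem
\cite{Masur}. Maher's own proof \cite{Maher2} uses the lattice count of
\cite{ABEM} and mixing of the Teichm\"uller flow. Yang's proof for the
Teichm\"uller metric \cite{Yang} uses the contraction of pseudo-Anosov axes
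and projection complexes. None of these tools enters our proof of Theorem
\ref{thm-count}. On the other hand we obtain no rate of decay, whereas Yang
gets an exponential one and Dowdall and Masur \cite{DM} find the growth
exponent of the reducible elements.
\end{remark}

\begin{remark}
Several ingredients have a history. Bounding a count by the Thurston measure
through integral laminations is an idea of Mirzakhani \cite{Mir1}, extended to
non-simple curves by Erlandsson and Souto \cite{ES} and applied to $\CR$ in
\cite{EST}. Disjoint translates of subsets of $\CR$ appear in
\cite{Maher1,Maher2,EST}, and shortening arguments in \cite{Yang,DY}. Lemma
\ref{lem-shrink} is the classical first return construction from the theory of
interval exchanges (see for example \cite{Masur}); it replaces the recurrence
which \cite{EST} derive from ergodicity. The passage to the limit in Lemma
\ref{lem-ends} is of a standard kind; compare \cite{Ivanov} and
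\cite[Section 3]{EST}.
\end{remark}

\section{Measured laminations}

In this section we fix notation and show how to shrink a filling lamination.
Simple curves are always essential and non-peripheral, and laminations have
compact support. We write $u\asymp v$ if $u/v$ is bounded between two positive
constants.

\subsection*{Standard properties}
We rely on the following facts, for which we refer to
\cite{FLP,PH,FM,Book}.
\begin{enumerate}
\item The intersection number $\iota$ is continuous, symmetric, homogeneous in
each variable and $\Map(\Sigma)$-invariant on the cone $\ML$ of measured
laminations. The projectivization of $\ML$ is compact. Hence any two
continuous homogeneous functions on $\ML$ which are positive away from $0$ are
comparable. Examples are the hyperbolic length $\ell_\Sigma$ and the
intersection number with a filling multicurve.

\item Call $\lambda\in\ML$ {\em filling} if $\iota(\lambda,\alpha)>0$ for
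every simple curve $\alpha$. In this case the support of $\lambda$ has no
closed leaf, and every half-leaf is dense in it. A non-zero $\mu\in\ML$
satisfies $\iota(\lambda,\mu)=0$ if and only if it has the same support as
$\lambda$, and then $\mu$ is filling too.

\item In the Dehn--Thurston coordinates of any pants decomposition, the set
$\ML_{\mathbb Z}$ of integrally weighted simple multicurves is given by a
lattice. The {\em Thurston measure} $\Thu$ is the corresponding multiple of
Lebesgue measure and does not depend on the coordinates. For compact
$Z\subset\ML$ we have
$$\limsup_{L\to\infty}L^{-h}\,|\ML_{\mathbb Z}\cap L\cdot Z|\le\Thu(Z).$$
Every simple curve $\alpha$ belongs to a pants decomposition, for which
$\iota(\cdot,\alpha)$ is one of the coordinates. Thus almost every lamination
is filling.

\item Every element of $\CR$ has a finite orbit in the set of simple curves.
The iterates of a simple curve under a pseudo-Anosov element converge
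projectively to a filling lamination.

\item The multitwists $T=\prod_{p\in P}T_p^{n_p}$ along a pants decomposition
$P$ form a subgroup of finite index in the stabilizer of $P$. For simple
curves $a$ and $b$ they satisfy \cite[Lemma 4.2]{Ivanov}
$$\sum_{p\in P}(|n_p|-2)\,\iota(a,p)\,\iota(p,b)\le\iota(Ta,b)+\iota(a,b).$$
\end{enumerate}

\subsection*{The size of a mapping class}
Choose pants decompositions $P$ and $Q$ with
\begin{equation}\label{eq-PQ}
\iota(\lambda,p)+\iota(\lambda,q)>0\quad\text{for all }p\in P,\ q\in Q
\text{ and }\lambda\in\ML\setminus\{0\}.
\end{equation}
The image $Q$ of $P$ under a high power of a pseudo-Anosov element will do.
Otherwise, by (1) and (4), some non-zero lamination would have zero
intersection both with a curve of $P$ and with a filling lamination, which (2)
forbids. Let $\omega$ be the filling multicurve $P\cup Q$, and set
$$\ell(\lambda)=\iota(\lambda,\omega),\qquad
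\|\phi\|=\iota(\phi\omega,\omega)=\sum_{a\in\omega}\ell(\phi a),\qquad
B(L)=\{\phi:\|\phi\|\le L\}.$$
Observe that $\|\phi^{-1}\|=\|\phi\|$.

The set $S=\{\lambda\in\ML:\ell(\lambda)=1\}$ is compact and carries the
finite Borel measure
$$\nu(E)=\Thu(\{t\lambda:\lambda\in E,\ 0\le t\le1\}).$$
The filling laminations in $S$ form a Borel set $\CF$ of full measure. For
$K\subset S$ put
$$K^\perp=\{\mu\in S:\iota(\lambda,\mu)=0\text{ for some }\lambda\in K\}.$$
If $K$ is compact, so is $K^\perp$. By (2), the sets $\lambda^\perp$ with
$\lambda\in\CF$ partition $\CF$ according to support.

\subsection*{Shrinking a filling lamination}

\begin{lemma}\label{lem-shrink}
Given $\lambda\in\CF$ and $\epsilon>0$, there is $\theta\in\Map(\Sigma)$ such
that $\ell(\theta\mu)<\epsilon$ for all $\mu\in\lambda^\perp$.
\end{lemma}

\begin{proof}
Take a short geodesic arc $I$ which crosses the support of $\lambda$
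transversally and has its endpoints outside it. By (2), $I$ cuts the leaves
into compact segments. Let $t(I)$ be the infimum of their hyperbolic lengths.
As $I$ shrinks to a point we have $t(I)\to\infty$, since otherwise the
segments would accumulate on a closed leaf. Each $\mu\in\lambda^\perp$ gives
the set of segments total mass $\mu(I)$, and so
$$t(I)\,\mu(I)\le\ell_\Sigma(\mu)\le C_1:=\max_S\ell_\Sigma.$$

Since geodesics bound no bigons, the segments are disjoint essential arcs in
the surface obtained by slitting $\Sigma$ along $I$. They therefore form at
most $N$ bands of parallel arcs, where $N$ depends only on $\Sigma$.
Collapsing $I$ to a vertex and each band to an edge gives an embedded graph
$G$. A simple curve which avoids the vertex and crosses the edges $k$ times
can be drawn so that it meets the support only in $k$ crossings of bands. Its
intersection number with $\mu$ is thus at most $k\,\mu(I)$.

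Up to orientation preserving homeomorphisms of $\Sigma$, there are only
finitely many embedded graphs with one vertex and at most $N$ edges. Fix a
model for each. The curves of $\omega$ can be drawn so as to avoid the vertex
of any given model and cross its edges at most $C_2$ times in total, with
$C_2$ independent of $I$. If $\theta$ takes $G$ to its model, then
$$\ell(\theta\mu)=\iota(\mu,\theta^{-1}\omega)\le C_2\,\mu(I)\le C_1C_2/t(I)$$
for all $\mu\in\lambda^\perp$. This is less than $\epsilon$ when $I$ is short
enough.
\end{proof}

\section{Mapping classes as integral points}

We now attach a simple multicurve to each mapping class. By \eqref{eq-PQ} and
compactness of $S$, there is $\delta>0$ with
$\iota(\lambda,p)+\iota(\lambda,q)\ge2\delta\,\ell(\lambda)$ for all $p\in P$,
$q\in Q$ and $\lambda\in\ML$. Summing over the components $\lambda$ of
$\phi^{-1}\omega$ gives
$$\ell(\phi p)+\ell(\phi q)\ge2\delta\|\phi\|.$$
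So either all components of $\phi P$, or all components of $\phi Q$, have
$\ell$-length at least $\delta\|\phi\|$. Let $x(\phi)\in\ML_{\mathbb Z}$ be
$\phi P$ if the first alternative holds, and $\phi Q$ otherwise. Then
\begin{equation}\label{eq-x}
\delta\|\phi\|\le\ell(x(\phi))\le\|\phi\|.
\end{equation}
The point $\xi(\phi)=x(\phi)/\ell(x(\phi))\in S$ is the ``beginning'' of
$\phi$ from the introduction. For $X\subset\Map(\Sigma)$, let
$\Lambda(X)\subset S$ be the compact set of limits of sequences $\xi(\phi_n)$
with $\phi_n\in X$ pairwise distinct, and let
$$\dens(X)=\limsup_{L\to\infty}L^{-h}\,|X\cap B(L)|.$$

\begin{prop}\label{prop-density}
The balls $B(L)$ are finite, and there is $M$ such that
$\dens(X)\le M\,\nu(\Lambda(X))$ for every $X\subset\Map(\Sigma)$.
\end{prop}

This comes from the following lemma.

\begin{lemma}\label{lem-fibers}
There is $M$ such that every fiber of $x$ has at most $M$ elements.
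\end{lemma}

\begin{proof}
The two alternatives are treated alike, so we only count elements satisfying
the first. By (5), it is enough to bound the number of multitwists
$T=\prod_{p\in P}T_p^{n_p}$ such that $\phi$ and $\phi T$ both satisfy it,
independently of $\phi$. For such $T$ we have $x(\phi T)=x(\phi)$, so
$\|\phi T\|\le\|\phi\|/\delta$ by \eqref{eq-x}. Summing the inequality in (5)
over $a\in\omega$ and $b\in\phi^{-1}\omega$ yields
$$\sum_{p\in P}(|n_p|-2)\,\ell(p)\,\ell(\phi p)\le\|\phi T\|+\|\phi\|
\le(1+\delta^{-1})\|\phi\|.$$
Since $\ell(p)\ge1$ and $\delta\|\phi\|\le\ell(\phi p)\le\|\phi\|$, we
conclude that $\delta\sum_p|n_p|\le1+\delta^{-1}+2\ell(P)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-density}]
Only finitely many points of $\ML_{\mathbb Z}$ have $\ell$-length at most $L$,
so $B(L)$ is finite by \eqref{eq-x} and Lemma \ref{lem-fibers}. Let $E$ be a
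closed neighborhood of $\Lambda(X)$ in $S$, and let
$Z=\{t\lambda:\lambda\in E,\ 0\le t\le1\}$. All but finitely many $\phi\in X$
have $\xi(\phi)\in E$. If such a $\phi$ lies in $B(L)$, then
$x(\phi)\in L\cdot Z$. Lemma \ref{lem-fibers} and (3) give
$\dens(X)\le M\nu(E)$. Now let $E$ decrease to $\Lambda(X)$.
\end{proof}

\section{Shortening}

Both theorems will follow from the next statement.

\begin{prop}\label{prop-main}
We have $\dens(\CR)=0$.
\end{prop}

The definition of $\CR$ is used only in the following lemma.

\begin{lemma}\label{lem-ends}
Let $\phi_n\in\CR$ be pairwise distinct, with $\xi(\phi_n)\to\lambda\in\CF$.
If $a\in\omega$ and $\phi_n^{-1}a/\|\phi_n\|\to\mu$ in $\ML$, then
$\iota(\lambda,\mu)=0$.
\end{lemma}

\begin{proof}
By (4), $\phi_n$ has a finite orbit of simple curves. Take a curve in that
orbit for which $\ell$ is largest, and rescale it to a point $c_n\in S$. Then
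$\ell(\phi_n^{\pm1}c_n)\le1$, whence
$$\iota(x(\phi_n),c_n)\le\iota(\phi_n\omega,c_n)\le1\quad\text{and}\quad
\iota(\phi_n^{-1}a,c_n)\le\iota(\phi_n^{-1}\omega,c_n)\le1.$$
Pass to a subsequence with $c_n\to c\in S$. Both $\|\phi_n\|$ and
$\ell(x(\phi_n))$ tend to infinity, so $\iota(\lambda,c)=\iota(\mu,c)=0$. By
(2), the first equality says that $c$ is filling with the same support as
$\lambda$. The second then says that $\mu$ is zero or has this support too.
\end{proof}

Next we choose finitely many mapping classes which shrink most laminations.

\begin{lemma}\label{lem-pieces}
For every $\epsilon>0$ there are $\theta_1,\dots,\theta_k\in\Map(\Sigma)$ and
pairwise disjoint compact sets $K_1,\dots,K_k\subset\CF$ such that
$$K_j^\perp=K_j,\qquad \ell(\theta_j\mu)<\epsilon\text{ for all }\mu\in K_j,
\qquad\nu\Big(S\setminus\bigcup_jK_j\Big)<\epsilon.$$
\end{lemma}

\begin{proof}
Enumerate $\Map(\Sigma)$ as $\theta_1,\theta_2,\dots$, and let $E_j$ be the
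set of $\lambda\in\CF$ for which $\theta_j$ is the first element satisfying
the conclusion of Lemma \ref{lem-shrink}. These sets partition $\CF$, and
$E_j^\perp=E_j$. They are Borel, because $\theta_j$ satisfies the conclusion
exactly when $\lambda$ is outside the compact set
$\{\mu\in S:\ell(\theta_j\mu)\ge\epsilon\}^\perp$. Since $\CF$ has full
measure and $\nu$ is inner regular, there are $k$ and compact sets
$D_j\subset E_j$, $j\le k$, whose union has complement of measure less than
$\epsilon$. Take $K_j=D_j^\perp\subset E_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Given $\epsilon>0$, take $\theta_j$ and $K_j$ from Lemma \ref{lem-pieces}, and
choose pairwise disjoint open neighborhoods $V_j\subset S$ of the $K_j$. Set
$$X_j=\{\phi\in\Map(\Sigma):\|\phi\theta_j^{-1}\|\le\epsilon\|\phi\|
\text{ and }\xi(\phi\theta_j^{-1})\in V_j\}.$$
The sets $(X_j\cap B(L))\,\theta_j^{-1}$ lie in $B(\epsilon L)$. They are
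pairwise disjoint, since $\xi$ maps the $j$-th one into $V_j$. Proposition
\ref{prop-density} therefore gives
\begin{equation}\label{eq-short}
\dens\Big(\bigcup_jX_j\Big)\le\epsilon^h\dens(\Map(\Sigma))
\le M\nu(S)\,\epsilon^h.
\end{equation}

Let $Y=\CR\setminus\bigcup_jX_j$. We claim that $\Lambda(Y)$ misses every
$K_j$. Suppose instead that $\xi(\phi_n)\to\lambda\in K_j$ for pairwise
distinct $\phi_n\in Y$. After passing to a subsequence, the limits
$$\mu_a=\lim_n\frac{\phi_n^{-1}a}{\|\phi_n\|}\quad(a\in\omega)
\qquad\text{and}\qquad\lambda'=\lim_n\xi(\phi_n\theta_j^{-1})$$
exist, and $\sum_a\ell(\mu_a)=1$. By Lemma \ref{lem-ends}, each $\mu_a$ is a
non-negative multiple of an element of $K_j^\perp=K_j$. Consequently
$$\frac{\|\phi_n\theta_j^{-1}\|}{\|\phi_n\|}
=\frac{\|\theta_j\phi_n^{-1}\|}{\|\phi_n\|}
\longrightarrow\sum_{a\in\omega}\ell(\theta_j\mu_a)<\epsilon.$$
Moreover,
$$\iota\big(x(\phi_n),x(\phi_n\theta_j^{-1})\big)
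\le\iota(\phi_n\omega,\phi_n\theta_j^{-1}\omega)=\|\theta_j\|,$$
while the $\ell$-lengths of the two multicurves on the left tend to infinity.
Hence $\iota(\lambda,\lambda')=0$, and $\lambda'\in K_j\subset V_j$. Thus
$\phi_n\in X_j$ for large $n$, a contradiction which proves the claim.

By the claim and Proposition \ref{prop-density}, $\dens(Y)\le M\epsilon$.
Together with \eqref{eq-short} this shows that
$\dens(\CR)\le M\epsilon+M\nu(S)\epsilon^h$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Proofs of the theorems}

It remains to compare $\|\cdot\|$ with the functions in the introduction. The
two comparisons below are well known (see \cite{CR,EST}), and we derive them
at the end of the section.

\begin{fact}\label{fact-F}
For $F$ and $\gamma_0$ as in Theorem \ref{thm-count} we have
$F(\phi(\gamma_0))\asymp\|\phi\|$. In particular,
$\rho_{\sigma,\eta}(\phi)\asymp\|\phi\|$.
\end{fact}

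\begin{fact}\label{fact-rho}
We have $\rho_{\Lip}(\phi)\asymp\rho_K(\phi)^{1/2}\asymp\|\phi\|$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm-count}]
By Fact \ref{fact-F}, the set to be counted lies in $\CR\cap B(CL)$ for some
constant $C$. This has $o(L^h)$ elements by Proposition \ref{prop-main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
Mirzakhani's curve counting theorem \cite{Mir2}, proved also in \cite{Book},
says that the number of multicurves in a given mapping class group orbit with
hyperbolic length at most $L$ is asymptotic to a positive multiple of $L^h$.
We need only the lower bound, for the orbit of $\omega$. Since
$\ell_\Sigma(\phi\omega)\asymp\|\phi\|$ by (1), it gives $c>0$ with
$|B(L)|\ge cL^h$ for large $L$.

Let $\rho$ be one of $\rho_K^{1/2}$, $\rho_{\Lip}$ and $\rho_{\sigma,\eta}$;
the square root does not affect genericity. By Facts \ref{fact-F} and
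\ref{fact-rho} there is $C$ with $B(L/C)\subset\{\rho\le L\}\subset B(CL)$.
So Proposition \ref{prop-main} gives
\[
\frac{|\CR\cap\{\rho\le L\}|}{|\{\rho\le L\}|}
\le\frac{|\CR\cap B(CL)|}{|B(L/C)|}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Fact \ref{fact-F}]
We use two basic properties of currents \cite{Bonahon,Book}. The orbit of a
multicurve lies in $\CC_A(\Sigma)$ for some compact $A$. Also, intersection
with a filling multicurve is continuous, homogeneous and proper on each
$\CC_A(\Sigma)$. Any two non-negative functions on $\CC_A(\Sigma)$ with these
three properties are comparable, because each is bounded on the compact set
where the other is at most $1$. Using this and then (1), we get
\[
F(\phi(\gamma_0))\asymp\iota(\phi(\gamma_0),\omega)
=\sum_{a\in\omega}\iota(\gamma_0,\phi^{-1}a)
\asymp\sum_{a\in\omega}\ell(\phi^{-1}a)=\|\phi\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Fact \ref{fact-rho}]
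The formulas of Thurston \cite[Theorem 8.5]{Thurston} (see also \cite{PT}) and
Kerckhoff \cite[Theorem 4]{Kerckhoff} read
$$\rho_{\Lip}(\phi)=\sup_\alpha
\frac{\ell_\Sigma(\phi\alpha)}{\ell_\Sigma(\alpha)},\qquad
\rho_K(\phi)=\sup_\alpha\frac{\Ext(\phi\alpha)}{\Ext(\alpha)},$$
where $\alpha$ runs over the simple curves and $\Ext$ is extremal length on
$\Sigma$. Like $\ell_\Sigma$, the function $\Ext^{1/2}$ extends to a
continuous homogeneous function on $\ML$ which is positive away from $0$
\cite{Kerckhoff}. By (1), both $\rho_{\Lip}(\phi)$ and $\rho_K(\phi)^{1/2}$
are thus comparable to $s(\phi)=\sup_\alpha\ell(\phi\alpha)/\ell(\alpha)$.
Taking $\alpha\in\omega$ shows that $\|\phi\|\le\ell(\omega)\,s(\phi)$.
Conversely, if $C$ is the maximum of $\iota$ on $S\times S$, then
$$\ell(\phi\alpha)=\sum_{a\in\omega}\iota(\alpha,\phi^{-1}a)
\le C\,\ell(\alpha)\,\|\phi\|,$$
so that $s(\phi)\le C\|\phi\|$.
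\end{proof}

\begin{remark}
It is observed in \cite{Maher2,EST} that $\CR$ can be replaced by any set of
elements with uniformly bounded translation length in the curve complex. Our
proof allows this too, as only Lemma \ref{lem-ends} has to be checked again.
By Klarreich \cite{Klarreich}, a sequence of curves converges to the boundary
point of the curve complex given by a filling lamination $\lambda$ if and only
if all its projective accumulation points lie in $\lambda^\perp$. In the
setting of the lemma this holds for $\phi_na$, whose intersection number with
$x(\phi_n)$ is bounded. Hyperbolicity \cite{MM} and the bound on translation
lengths force the Gromov product of $\phi_na$ and $\phi_n^{-1}a$ at $a$ to
tend to infinity. So $\phi_n^{-1}a$ converges to the same boundary point, and
$\iota(\lambda,\mu)=0$.
\end{remark}

\end{document}
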